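\documentclass[journal]{IEEEtran}
\onecolumn
\usepackage{amsmath,amsthm,amssymb,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\Y}{\mathcal Y}

\begin{document}
\title{Optimal ternary constant-weight codes in $\ell_1$-metric beyond distance $2w-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The largest size $A_3(n,d,w)$ of a ternary code with length $n$, constant $\ell_1$-weight $w$ and $\ell_1$-distance $d$ is known for $d=2w-2$ and large $n$. We determine it for infinitely many further distances. Let $w$ be even and $d=2w-2t+2$. For every odd $t\ge3$ and all $w\ge w_0(t)$, we show that $A_3(n,d,w)$ equals an explicit polynomial in $n$, for all large $n$ in an explicit residue class. For $d\in\{2w-4,2w-6,2w-8,2w-12\}$, we obtain exact formulas for every even $w\le d$. For even $t$ and large $w$, we determine $A_3(n,d,w)$, which has order $n^t$, up to $O(n^{t/2})$ on such a class. Our codes are perfect: every ternary word of weight $t$ lies below exactly one codeword.
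\end{abstract}
\begin{IEEEkeywords}
Constant-weight code, $\ell_1$-metric, multiset code, Steiner system, hypergraph decomposition.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{C}{onstant-weight} codes (CWCs) in $\ell_1$-metric are the building blocks of codes that correct tandem duplications in DNA storage \cite{jain}. They also correct deletions in channels that lose the order of the symbols \cite{KT}. Let $A_3(n,d,w)$ be the largest size of a subset of $\{0,1,2\}^n$ whose words have coordinate sum $w$ and pairwise $\ell_1$-distance at least $d$. All such distances are even, so we write $d=2w-2t+2$. For fixed $w$ and $t$, R\"odl's theorem \cite{rodl} easily gives $A_3(n,d,w)\sim\binom nt/\binom wt$. The problem is to find the exact value.

Chen, Ma and Zhang \cite{CMZ} studied the weights $w\le4$. For general $w$ and $t=2$ they proved
\[
A_3(n,2w-2,w)=\left\lfloor\frac{n(n+2w-3)}{w(w-1)}\right\rfloor
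\]
for large $n\equiv1,w,2-w,3-2w\pmod{w(w-1)}$. Wei, Chen and Zhang \cite{WCZ} extended this to all large $n$. They noted that their method does not reach $d<2w-2$, and left that range open. For $t=3$, Wei and Zhang gave an upper bound in 2023. We know their work through the account in \cite{KEZ}, and claim no novelty for our upper bound in that case. We are not aware of an earlier exact formula for general $w$ and any $t\ge4$.

To state our results, let $w=2h$ and $u=\lfloor t/2\rfloor$, and for $0\le l\le u$ put
\[
N_l=\binom nl\binom{n-l}{t-2l},\qquad E_l(j)=\binom jl\binom{w-j-l}{t-2l}.
\]
Let $J=\{0,1,\dots,u-1\}\cup\{h\}$. Define $y_0,\dots,y_u$, which depend only on $w$ and $t$, by the triangular system
\begin{equation}\label{eq:y}
\sum_{l=0}^u y_lE_l(j)=1\quad(j\in J),\qquad\text{and put}\qquad P(n)=\sum_{l=0}^u y_lN_l .
\end{equation}

\begin{theorem}\label{main}
For every $t\ge3$ there is a $w_0(t)$ with the following property. Let $w=2h\ge2t-2$ and $d=2w-2t+2$, and let $n\equiv h\pmod{(w!)^{t+3}}$ be sufficiently large. Then $A_3(n,d,w)\ge P(n)$, and the following hold.
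\begin{enumerate}
\item If $t$ is odd, and $t\le7$ or $w\ge w_0(t)$, then $A_3(n,d,w)=P(n)$.
\item If $t=4$, then
\[
\binom w4A_3(n,2w-6,w)=\binom n4+(w-1)\binom n3+\frac{(w-3)(w+2)}6\binom n2-\frac{2n}3\binom{h-1}2-\binom h4 .
\]
\item If $t$ is even and $w\ge w_0(t)$, then $A_3(n,d,w)=P(n)+O(n^{t/2})$.
\end{enumerate}
\end{theorem}

For example, for $t=5$ and every even $w\ge8$, part 1) reads
\[
\binom w5A_3(n,2w-8,w)=\binom n5+(w-1)\binom n4+\frac{21h^2-22h-3}{20}\binom n3 .
\]
In contrast with $t=2$, part 1) is false without some congruence condition on $n$; see Proposition~\ref{prop:nec}.

The constructions in \cite{CMZ,WCZ} first choose the codewords containing the symbol $2$, so that the remaining graph has suitable degrees, and then decompose that graph into cliques. For $t\ge4$ the codewords containing a $2$ must themselves form several interlocking designs. We therefore add codewords in stages, in decreasing order of their number of $2$'s. Throughout, we keep a family of binomial moments of the code congruent to those of a single codeword with $h$ entries equal to $2$. These congruences imply the divisibility conditions of all later stages.

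Section~\ref{sec:pre} fixes notation and quotes the tools from design theory. Section~\ref{sec:rec} gives the recursive construction. It is applied to $t=4$ in Section~\ref{sec:four} and to general $t$ in Section~\ref{sec:gen}. Section~\ref{sec:con} lists the cases that remain open.

\section{Preliminaries}\label{sec:pre}
Throughout, $w>t$ are fixed, $e=w-t$, $W=w!$ and $[n]=\{1,\dots,n\}$. Asymptotic notation refers to $n\to\infty$.

\subsection{Ternary CWCs as packings}
We write a ternary word as a pair $c=(S_c,H_c)$, where $S_c\subseteq[n]$ is its support and $H_c\subseteq S_c$ is the set of positions of the symbol $2$. Its weight is $|S_c|+|H_c|$, and its \emph{type} is $j_c=|H_c|$. It \emph{covers} the word $(Z,A)$ if $Z\subseteq S_c$ and $A\subseteq H_c$.

Two words $c,c'$ of weight $w$ have distance $2w-2|S_c\cap S_{c'}|-2|H_c\cap H_{c'}|$. Hence a set of words of weight $w$ has distance at least $2w-2t+2$ if and only if no word of weight $t$ is covered twice. From now on, such a set is called a \emph{code}. It is \emph{perfect} if every word of weight $t$ is covered.

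There are $N_l$ words of weight $t$ and type $l$, and a codeword of type $j$ covers $E_l(j)$ of them. If a code $\C$ leaves $U_l$ of them uncovered, then
\begin{equation}\label{eq:count}
\sum_{c\in\C}E_l(j_c)=N_l-U_l .
\end{equation}

\subsection{Designs and matchings}
A \emph{Steiner system} $S(a,h,n)$ is a family of $h$-subsets of $[n]$ that contains every $a$-set exactly once. For fixed $h\ge a$ and large $n$, it exists whenever all the numbers $\binom{n-i}{a-i}/\binom{h-i}{a-i}$, $0\le i\le a$, are integers \cite{K1,GKLO}.

\begin{lemma}[\cite{EGJ}]\label{lem:nibble}
Consider a hypergraph of fixed uniformity on $n^{O(1)}$ vertices. Suppose that all degrees are $(1+o(1))\Delta$, where $\Delta=\Theta(n^e)$, and that all codegrees are $O(\Delta/n)$. Given $n^{O(1)}$ vertex sets of size $O(n)$, there is a matching that misses only $o(n)$ vertices of each.
\end{lemma}

This follows from \cite[Theorem 1.2]{EGJ} with $\delta=1/(2e)$. For each given set of size at least $n^{3/4}$, weight a hyperedge by the size of its intersection with that set.

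\subsection{Codewords as coloured hypergraphs}\label{sec:edges}
Fix integers $m\ge2$ and $j$ such that $s:=t-j\ge2$ and $0\le j\le\min\{e,s\}$. A \emph{$j$-word} is a word of weight $w$ and type $j$. Its support has $s+e$ points. A \emph{plain edge} on an $s$-set $Z$ is a pair $(Z,A)$ with $A\subseteq Z$ and $|A|\le j$, and its \emph{rank} is $j-|A|$. For a $j$-word $c$, let
\[
\partial c=\{(Z,Z\cap H_c):Z\subseteq S_c,\ |Z|=s\}.
\]
The edges of rank $0$ in $\partial c$ are exactly the words of weight $t$ and type $j$ covered by $c$. An edge of rank $r$ lies in $\partial c$ for exactly $\binom{n-s}e\binom er$ $j$-words $c$.

Let $\tau$ be an integer function on plain edges. For $B\subseteq I$ with $|I|\le s$ and $|B|\le j$, let $\deg_\tau(I,B,r)$ be the sum of $\tau(Z,A)$ over the edges of rank $r$ with $I\subseteq Z$ and $A\cap I=B$. In this situation we always write
\begin{equation}\label{eq:kappa}
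p=j-|B|,\qquad K=w-j-|I|-p,\qquad f=s-|I|-p+r,\qquad \kappa_r=\binom pr\binom Kf .
\end{equation}
Such edges exist exactly when $0\le r\le p$ and $f\ge0$, and we then call $r$ \emph{feasible}. The value $r=p$ is always feasible. Since $K-f=e-r\ge0$ and $p+K\le w$, the number $\kappa_r$ is a positive divisor of $W$ for feasible $r$. For a $j$-word $c$, the degree $\deg_{\partial c}(I,B,r)$ equals $\kappa_r$ if $I\subseteq S_c$ and $H_c\cap I=B$, and is zero otherwise.

We call $\tau$ \emph{$m$-divisible} if for every such pair $(I,B)$ there is an integer $x$ with
\[
\deg_\tau(I,B,r)\equiv x\kappa_r\pmod m\quad\text{for all feasible }r,
\]
and with equality for $r=0$ if this value is feasible.

Every plain edge of positive rank is given a twin edge, called a \emph{bundle}. The \emph{colour} of an edge records its rank and whether it is plain or a bundle. We use three kinds of \emph{patterns}:
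\begin{itemize}
\item the set $\partial c$ for a $j$-word $c$;
\item for each $1\le r\le j$, a single bundle of rank $r$;
\item for each $1\le r\le j$, a \emph{star}. Take a plain edge $(Z,A)$ of rank $r$ and $j$-words $c_1,\dots,c_m$ with $(Z,A)\in\partial c_i$, whose supports pairwise meet exactly in $Z$. The star is $\bigcup_i\partial c_i$ with $(Z,A)$ replaced by its bundle.
\end{itemize}
After adding isolated points, all patterns have the same number $v$ of points. An \emph{embedding} of a pattern is an injection of these points into $[n]$.

The \emph{degree vector} at $I$ of a multiset of edges lists, for each colour and each $B\subseteq I$, the number of its edges $(Z,A)$ of that colour with $I\subseteq Z$ and $A\cap I=B$. A \emph{prescription} on a set $X$ specifies one edge on each of some of the $s$-sets $I\cup\{x\}$, where $I\subseteq X$ and $x\notin X$ is a variable point.

\begin{theorem}[Keevash {\cite[Theorem 7.4]{K3}}, based on \cite{K2}]\label{thm:K}
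Let $G$ be a multiset of edges on $[n]$ with bounded multiplicities, and let $\Y$ be a family of $(s+1)$-sets. Call an embedding of a pattern \emph{admissible} if its edges lie in $G$ and its image contains no member of $\Y$. Assume the following.
\begin{itemize}
\item[(K1)] For $|I|\le s$, the degree vector of $G$ at $I$ is an integer combination of degree vectors at $I$ of embedded patterns.
\item[(K2)] For every set $X$ of bounded size and every prescription on $X$, there are $\Omega(n)$ points $x$ such that the prescribed edges lie in $G$ and no member of $\Y$ inside $X\cup\{x\}$ contains $x$.
\item[(K3)] The admissible embeddings can be given weights $\Theta(n^{s-v})$ so that every edge receives $1+o(1)$ times its multiplicity in $G$.
\end{itemize}
Then, for large $n$, $G$ decomposes into admissibly embedded patterns.
\end{theorem}

To read this off from \cite{K3}, take the trivial vertex partition and the complex of all injections whose image contains no member of $\Y$. Encode $(Z,A)$ as the generalised arc consisting of the orderings of $Z$ that list $A$ first. The family of patterns is canonical, with groups $\mathrm{Sym}(|A|)\times\mathrm{Sym}(s-|A|)$, because each pattern has at most one edge on any $s$-set.

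\section{A Recursive Construction}\label{sec:rec}

\subsection{Codewords of a single type}
We keep the notation of Section~\ref{sec:edges}. The next lemma prescribes the use of edges of rank $0$ exactly, and the use of the other plain edges modulo $m$.

\begin{lemma}\label{lem:stage}
Fix integers $\tau_0=1$ and $0\le\tau_r<\binom er$ for $1\le r\le j$. Let $\F$ be a family of subsets of $[n]$ of size at most $w$, with every $(s-1)$-set in $O(1)$ members. Call an $s$-set \emph{exceptional} if it lies in a member of $\F$. Let $\tau$ be an $m$-divisible function with values in $\{0,1\}$ on edges of rank $0$. Suppose that $\tau=\tau_r$ on all edges of rank $r$ on nonexceptional sets. For large $n$ there is a family $\D$ of $j$-words such that:
\begin{itemize}
\item[(i)] $\sum_{c\in\D}\partial c$ equals $\tau$ on edges of rank $0$, and is congruent to $\tau$ modulo $m$ on the other plain edges;
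\item[(ii)] each support in $\D$ meets every other support in $\D$, and every member of $\F$, in at most $s$ points;
\item[(iii)] every $s$-set lies in $O(1)$ supports of $\D$.
\end{itemize}
\end{lemma}

\begin{proof}
We set aside a random reserve, find most of $\D$ by Lemma~\ref{lem:nibble}, and finish with Theorem~\ref{thm:K}.

\emph{Step 1: random choices.} Let $\eta>0$ be a small constant. For a colour $\chi$ of rank $r$, let $\beta_\chi>0$ be the total number of edges of colour $\chi$ in the $2j+1$ patterns, and put $\pi_\chi=\eta\beta_\chi/\binom s{j-r}$. Write $\pi$ for this number when $r=0$.

Independently for each nonexceptional $s$-set $Z$, do the following. First put at most one edge on $Z$ into a reserve $R$, each edge of colour $\chi$ being chosen with probability $\pi_\chi$. Then give every plain edge $\epsilon$ on $Z$ a multiplicity $g(\epsilon)$. For rank $0$, let $g(\epsilon)=1-1_R(\epsilon)$. For rank $r\ge1$, let $g(\epsilon)$ be the least nonnegative residue of $\tau_r-1_R(\epsilon)$ modulo $m$, plus $m$ times an independent, bounded, nonnegative random integer. The residue has mean at most $\tau_r+O(\eta)$, and $\tau_r<\binom er$. So for small $\eta$ we can arrange that
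\begin{equation}\label{eq:mean}
\mathbb E\,g(\epsilon)=(1-\pi)\binom er\qquad(0\le r\le j).
\end{equation}
Let $\Gamma$ be a constant upper bound on $g$. Independently, give each $(s+1)$-set $Y$ a uniformly random \emph{label} $(\epsilon,i)$, where $\epsilon$ is a plain edge on an $s$-subset of $Y$ and $1\le i\le\Gamma$.

Define an auxiliary hypergraph whose vertices are the pairs $(\epsilon,i)$ with $1\le i\le g(\epsilon)$. To form a hyperedge, take a $j$-word $c$ whose support contains no exceptional set, and one vertex $(\epsilon,i)$ for each $\epsilon\in\partial c$. Retain the hyperedge only if it contains the label of every $(s+1)$-subset of $S_c$. The probability of being retained is a positive constant, the same for all hyperedges.

Condition on the choices at $Z$, and consider a vertex of rank $r$ on $Z$. Its edge lies in $\partial c$ for $(1+O(1/n))\binom er n^e/e!$ eligible words $c$. The factor $\binom er$ is the one that is missing when \eqref{eq:mean} is multiplied over the other edges of $\partial c$. Hence the expected degree is $(1+o(1))\Delta$, where $\Delta=\Theta(n^e)$ does not depend on the vertex. For each $a\ge1$, there are $O(n^a)$ sets of size $s$ or $s+1$ with $a$ points outside $Z$, and the choice at each affects the degree by $O(n^{e-a})$. The squares of these effects sum to $O(n^{2e-1})$. By McDiarmid's inequality and a union bound, with high probability all degrees are $(1+o(1))\Delta$. Two vertices of one hyperedge lie on different $s$-sets, so all codegrees are $O(n^{e-1})$.

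By the Chernoff bound, the following also holds with high probability:
\begin{itemize}
\item[($*$)] every prescription on a set of bounded size is realised in $R$ by $(\prod\pi_\chi+o(1))n$ points, the product being over the prescribed edges.
\end{itemize}
Indeed, the events for different points are independent, and only $O(1)$ points produce an exceptional set. Fix an outcome with all these properties.

\emph{Step 2: the bulk.} Apply Lemma~\ref{lem:nibble}, taking for each $(s-1)$-set the vertices on $s$-sets containing it. Let $\D_1$ be the family of $j$-words of the resulting matching. Two of their supports cannot share an $(s+1)$-set, since both hyperedges would contain its label.

Let $L$ be the multiset of edges of the unmatched vertices, together with all plain edges on exceptional sets. The latter are taken with multiplicity the least nonnegative residue of $\tau$ modulo $m$. Every $(s-1)$-set lies in $o(n)$ edges of $L$. Put $G=R+L$. The plain part of $G$ equals $\tau-\sum_{c\in\D_1}\partial c$ in rank $0$, and is congruent to it modulo $m$ in positive ranks. In particular, it is $m$-divisible.

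Let $\Y$ consist of the $(s+1)$-sets that lie in a member of $\F$, or lie in a support of $\D_1$, or have an edge of $L$ on each of their $s$-subsets. Every $s$-set lies in $o(n)$ members of $\Y$.

\emph{Step 3: the remainder.} We check the hypotheses of Theorem~\ref{thm:K}. The single-bundle patterns generate all bundle coordinates of a degree vector. For a star with centre $(Z,A)$, the sum of $\partial c_1,\dots,\partial c_m$ and the central bundle, minus the star, is $m$ copies of the plain edge $(Z,A)$. Finally, the patterns $\partial c$ generate the vector $(\kappa_r)_r$ separately for each $B$. So (K1) follows from $m$-divisibility.

For a set $X$ of bounded size, only $o(n)$ points $x$ lie in an edge of $L$, or in a member of $\Y$, inside $X\cup\{x\}$. Together with ($*$), this gives (K2).

For (K3), give an admissible embedding the weight
\[
\frac{\eta}{s!}\,n^{s-v}\prod_\epsilon\frac{G(\epsilon)}{\pi_{\chi(\epsilon)}},
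\]
where the product is over its edges and $\chi(\epsilon)$ is the colour of $\epsilon$. Fix an edge $\epsilon_0$ of $G$ of colour $\chi$ and rank $r$. There are $\beta_\chi s!/\binom s{j-r}=\pi_\chi s!/\eta$ ways to map an edge of a pattern onto $\epsilon_0$. Extend each of these maps one point at a time. By ($*$) and the previous paragraph, the product over the edges other than $\epsilon_0$, summed over all admissible extensions, is $(1+o(1))n^{v-s}$. So $\epsilon_0$ receives weight $(1+o(1))G(\epsilon_0)$.

Thus $G$ has an admissible decomposition. Let $\D_2$ list the $j$-words in its patterns, including the $m$ words of each star, and put $\D=\D_1\cup\D_2$. A bundle accounts for $0$ or $m$ uses of its plain twin, so (i) holds. All multiplicities are bounded, so (iii) holds.

By the choice of $\Y$, it remains to check (ii) for two words of $\D_2$. If they come from the same star, their supports share exactly $s$ points. Otherwise, suppose that their supports share an $(s+1)$-set $Y$. As $Y\notin\Y$, some $s$-subset of $Y$ carries no edge of $L$, and hence at most one edge of $G$. But both patterns use an edge on this subset, a contradiction.
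\end{proof}

\subsection{From one type to the next}
From now on, $t\ge3$ and $w=2h\ge2t-2$. For a set $\C$ of words of weight $w$, sets $B\subseteq I\subseteq[n]$ and $p\ge0$, define the \emph{moment}
\[
\mu_\C(I,B,p)=\sum_{c\in\C\text{ covering }(I,B)}\binom{|H_c\setminus I|}p .
\]
Its \emph{order} is $|B|+p$. We write $\mu_c$ when $\C=\{c\}$. A $j$-word contributes nothing to moments of order greater than $j$. To a moment of order $j$ it contributes $1$ if $I\subseteq S_c$ and $H_c\cap I=B$, and $0$ otherwise.

Call a code $\C$ \emph{$j$-ready} if
\begin{itemize}
\item[(a)] every word of weight $t$ and type greater than $j$ is covered;
\item[(b)] every $(t-j-1)$-set lies in $O(1)$ supports;
\item[(c)] $\mu_\C(I,B,p)\equiv\binom{h-|I|}p\pmod{W^{2j+2}}$ whenever $j<|B|+p\le t-|I|$.
\end{itemize}

\begin{lemma}\label{lem:ready}
Let $0\le j\le\min\{u,e\}$, and let $n\equiv h\pmod{W^{2j+3}}$ be large. Every $j$-ready code extends to a perfect code by adding codewords of types at most $j$.
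\end{lemma}

\begin{proof}
Let $\C$ be $j$-ready. By induction, it suffices to add $j$-words so that the new code is $(j-1)$-ready if $j\ge1$, and perfect if $j=0$. Put $s=t-j$, $M=W^{2j+2}$ and $m=M/W$. For a plain edge $(Z,A)$ of rank $r$, define
\[
\tau(Z,A)=\tau_r-\mu_\C(Z,A,r),\qquad\text{where }\tau_0=1\text{ and }\tau_r=\binom{h-s}r\text{ for }r\ge1 .
\]
In rank $0$, this is the indicator of the uncovered words of type $j$. If $j\ge1$, then $0\le h-s<e$, since $h\ge t-1$ and $e-(h-s)=h-j>0$. Hence $0\le\tau_r<\binom er$ for $1\le r\le j$.

Fix $B\subseteq I$ with $i=|I|\le s$ and $|B|\le j$, and use the notation \eqref{eq:kappa}. We claim that for every feasible $r$,
\begin{equation}\label{eq:key}
\deg_\tau(I,B,r)\equiv x\kappa_r\pmod M,\qquad\text{where }x=\binom{h-i}p-\mu_\C(I,B,p).
\end{equation}
If $i=s$, then $r=p$ and $\kappa_r=1$, so this is the definition of $\tau$. Let $i<s$.

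For a word $c$ of weight $w$, let $\sigma(c)$ be the sum of $\mu_c(Z,A,r)$ over the edges counted by $\deg(I,B,r)$. Put $b=|H_c\setminus I|$. Then $\sigma(c)=0$ unless $c$ covers $(I,B)$ and $b\ge p$. In that case, let
\[
\delta=j_c-j=|(H_c\cap I)\setminus B|+(b-p)\ge0 .
\]
To compute $\sigma(c)$, choose $p$ points of $H_c\setminus I$. Decide which $r$ of them are counted outside $Z$; the others form $A\setminus I$. Then choose the remaining $f$ points of $Z$ among the other $K-\delta$ points of $S_c\setminus I$. By inclusion--exclusion,
\[
\sigma(c)=\binom bp\binom pr\binom{K-\delta}f=\binom pr\sum_{a=0}^f(-1)^a\binom{K-a}{f-a}\binom bp\binom\delta a .
\]
Vandermonde's identity gives
\[
\binom bp\binom\delta a=\sum\binom{p'}p\mu_c(I,B',p'),
\]
summed over $B\subseteq B'\subseteq I$ and $p'\ge p$ with $|B'|+p'=j+a$. All these moments vanish if $c$ does not cover $(I,B)$ or if $b<p$. Also $j+f\le t-i$. Consequently, for \emph{every} word $c$ of weight $w$,
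\begin{equation}\label{eq:sigma}
\sigma(c)-\kappa_r\mu_c(I,B,p)=\sum_{j<|B'|+p'\le t-i}\gamma_{B',p'}\,\mu_c(I,B',p'),
\end{equation}
with integers $\gamma_{B',p'}$ that do not depend on $c$.

As $i\le t-1\le h$, there is a word $c^*$ of weight $w$ and type $h$ whose support contains $I$. Its moments at $I$ are $\binom{h-i}{p'}$. Sum \eqref{eq:sigma} over $\C$ and subtract the result from \eqref{eq:sigma} for $c^*$. By (c), we get
\[
\sigma(c^*)-\sum_{c\in\C}\sigma(c)\equiv x\kappa_r\pmod M .
\]
Since $n\equiv h\pmod{MW}$,
\[
\sigma(c^*)=\binom{h-i}{s-i}\binom{s-i}{p-r}\tau_r\equiv\binom{n-i}{s-i}\binom{s-i}{p-r}\tau_r\pmod M .
\]
The right side is the sum of $\tau_r$ over the edges counted by $\deg(I,B,r)$. This proves \eqref{eq:key}.

If $r=0$ is feasible, we can turn its congruence into an equality by changing $x$ by a multiple of $M/\kappa_0$. This is a multiple of $m$, so $\tau$ is $m$-divisible. Apply Lemma~\ref{lem:stage}, with $\F$ the family of supports of $\C$, to obtain $\D$.

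A word of weight $t$ covered by a $j$-word either has type $j$ or has more than $s$ points in its support. By (i) and (ii), $\C\cup\D$ is therefore a code, and it covers all words of weight $t$ and type at least $j$. This finishes the case $j=0$.

For $j\ge1$, condition (b) for $j-1$ follows from (iii). The moments of order greater than $j$ have not changed. For order $j$, use (i) and \eqref{eq:key} with $r=p$:
\[
\kappa_p\,\mu_\D(I,B,p)\equiv\deg_\tau(I,B,p)\equiv\kappa_p\left(\binom{h-i}p-\mu_\C(I,B,p)\right)\pmod m .
\]
Since $\kappa_p$ divides $W$, we can cancel it modulo $m/W=W^{2j}$. This is (c) for $j-1$.
\end{proof}

\section{Ternary CWCs of Distance $2w-6$}\label{sec:four}
In this section, $t=4$, $w=2h\ge6$ and $n\equiv h\pmod{W^7}$. Put $\alpha_1=(w-1)/3$ and $\alpha_2=(w-3)(w+2)/6$. Expanding both sides verifies the identity
\[
E_0(j)+\alpha_1E_1(j)+\alpha_2E_2(j)=\binom w4+2\binom j3+\binom j4 .
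\]
Let $T=N_0+\alpha_1N_1+\alpha_2N_2=\binom n4+(w-1)\binom n3+\alpha_2\binom n2$. By \eqref{eq:count}, every code satisfies
\begin{equation}\label{eq:four}
\binom w4|\C|=T-U_0-\alpha_1U_1-\alpha_2U_2-\sum_{c\in\C}\left(2\binom{j_c}3+\binom{j_c}4\right).
\end{equation}

\begin{lemma}\label{lem:up4}
$\binom w4A_3(n,2w-6,w)\le T-\frac{2n}3\binom{h-1}2$.
\end{lemma}
\begin{proof}
Fix a position $x$, and consider the words of weight $4$ with a $2$ at $x$. Count those of type $1$ once and those of type $2$ with multiplicity $w-3$. A codeword of type $j$ with a $2$ at $x$ covers a total of
\[
\binom{w-j-1}2+(w-3)(j-1)=\binom{w-2}2+\binom{j-1}2 .
\]
The total available is $\binom{n-1}2+(w-3)(n-1)$. By the congruence on $n$ and the case $j=h$ above, this is congruent to $\binom{h-1}2$ modulo $\binom{w-2}2$. Since $\binom{h-1}2<\binom{w-2}2$, the uncovered total plus $\sum_{c:\,x\in H_c}\binom{j_c-1}2$ is at least $\binom{h-1}2$. Summing over $x$ gives
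\[
U_1+2(w-3)U_2+3\sum_{c\in\C}\binom{j_c}3\ge n\binom{h-1}2 .
\]
For $w\ge6$ we have $\alpha_1\ge2/3$ and $\alpha_2\ge4(w-3)/3$. The bound now follows from \eqref{eq:four}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, part 2)]
We build a $2$-ready code from a modular Golomb ruler, in the manner of \cite{CMZ}. Let $M=W^6$. Place one codeword of type $h$ on $h$ of the positions. Split the other positions into $3M$ classes, each a copy of $\mathbb Z_\nu$, where $\nu=(n-h)/(3M)$.

Take $M\binom{h-1}2$ base words, each with three slots for the symbol $2$ and $w-6$ slots for the symbol $1$. There are $3M\binom{h-1}2$ slots of the first kind and $6M\binom{h-1}3$ of the second. Assign to every class $\binom{h-1}2$ slots of the first kind and $\binom{h-1}3$ of the second. Assign the remaining $3M\binom{h-1}3$ slots to a single class.

Place each slot at an element of its class, so that all differences between distinct slots, over all base words, are distinct and nonzero in $\mathbb Z_\nu$. For large $\nu$, distinct powers of $2$ will do. Developing the base words under $\mathbb Z_\nu$ gives $\frac{n-h}3\binom{h-1}2$ words of type $3$. Their supports pairwise share at most one point, so we have a code.

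The number of codewords of type $3$ is a multiple of $M$. Each position in the classes carries the symbol $2$ in exactly $\binom{h-1}2$ codewords, and the symbol $1$ in a number of codewords congruent to $\binom{h-1}3$ modulo $M$. For $j=2$, condition (c) concerns only sets with $|I|\le1$, so it follows from these facts and the presence of the codeword of type $h$. Condition (a) is vacuous and (b) is clear.

By Lemma~\ref{lem:ready}, the code extends to a perfect code $\C$ by codewords of types at most $2$. Then \eqref{eq:four} gives
\[
\binom w4|\C|=T-\frac{2(n-h)}3\binom{h-1}2-2\binom h3-\binom h4=T-\frac{2n}3\binom{h-1}2-\binom h4 .
\]
As $\binom h4<\binom w4$, Lemma~\ref{lem:up4} shows that $\C$ is optimal.
\end{proof}

\section{Ternary CWCs of Distance $2w-2t+2$}\label{sec:gen}
Let $F(j)=\sum_ly_lE_l(j)$, with $y_l$ as in \eqref{eq:y}. By \eqref{eq:count}, every code of every length satisfies
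\begin{equation}\label{eq:slack}
P(n)-|\C|=\sum_{l=0}^uy_lU_l+\sum_{c\in\C}\bigl(F(j_c)-1\bigr).
\end{equation}
This gives a fractional covering bound, in the sense of \cite{FVY}, once the signs on the right are known.

\begin{lemma}\label{lem:signs}
For each $t\ge3$ there is a $w_0(t)$ such that $y_0,\dots,y_{u-1}>0$ for all even $w\ge w_0(t)$, and such that the following holds. If $t$ is odd, $w=2h\ge2t-2$, and $t\le7$ or $w\ge w_0(t)$, then all $y_l$ are positive and $F(j)>1$ for $u\le j<h$. In that case $A_3(n,d,w)\le P(n)$ for every $n$.
\end{lemma}

\begin{proof}
First let $w\to\infty$ with $t$ fixed. Regard $E_l$ as a polynomial, and put $z_l=y_lw^{t-l}/(l!\,(t-2l)!)$. Then $F(wx)=\sum_lz_l\phi_{l,w}(x)$, where the polynomial $\phi_{l,w}(x)$ tends coefficientwise to $x^l(1-x)^{t-2l}$.

The equations \eqref{eq:y} for $j<u$ say that, for each $i<u$, the divided difference of $F(wx)-1$ on the nodes $0,1/w,\dots,i/w$ is zero. In the limit, this divided difference becomes the coefficient of $x^i$. So our linear system for the $z_l$ tends to the system
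\[
\sum_{l=0}^uz_lx^l(1-x)^{t-2l}-1\quad\text{is divisible by }x^u\text{ and vanishes at }x=\tfrac12 .
\]
This system is triangular with nonzero diagonal, so the $z_l$ converge to its solution. The Girard--Waring formula for the power sum of $1$ and $-x$ reads
\[
\sum_{l=0}^u\frac t{t-l}\binom{t-l}lx^l(1-x)^{t-2l}=1+(-x)^t .
\]
Hence $z_l\to\frac t{t-l}\binom{t-l}l>0$ for $l<u$.

If $t=2u+1$, the same formula gives $z_u\to t+2^{-u}$ and
\[
F(wx)-1\longrightarrow x^u\bigl(2^{-u}(1-x)-x^{u+1}\bigr).
\]
Write $F(wx)-1=(\frac12-x)\,\psi_w(x)\prod_{i<u}(x-i/w)$. The polynomial $\psi_w$ tends coefficientwise to $(2^{-u}(1-x)-x^{u+1})/(\frac12-x)$. This limit is positive on $[0,\frac12]$, because its numerator vanishes at $\frac12$ and has negative derivative on that interval. So $\psi_w>0$ on $[0,\frac12]$ for large $w$, and $F(j)>1$ for $u\le j<h$.

Now let $t\in\{3,5,7\}$. Direct expansion gives
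\[
\sum_{l=0}^u\alpha_lE_l(j)=\binom wt-\frac{j(j-1)\cdots(j-u)}{t!}\,Q(j),
\]
where $\alpha_0=1$, $\alpha_1=(w-1)/(t-1)$, and the other data are as follows:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
t&\alpha_2&\alpha_3&Q(j)\\\hline
3&&&j+1\\
5&\frac{(w-3)(w+1)}{12}&&j^2+8j+12-5w\\
7&\frac{(w-3)(2w+1)}{60}&\frac{(w-5)(w^2+11)}{120}&j^3+20j^2+(158-21w)j+7w^2-126w+321
\end{array}
\]
In each case $Q(h)>0$, and $Q(j)\le Q(h)$ for $u<j\le h$. For $t=3,5$, this holds because $Q$ is increasing and $Q(h)$ equals $h+1$ or $h^2-2h+12$. For $t=7$, we have $h\ge6$, the function $Q$ is convex for $j\ge0$, and
\[
Q(h)=h^3+6h^2-94h+321>0,\qquad Q(h)-Q(4)=(h-4)(h^2-18h+254)>0 .
\]
The solution of \eqref{eq:y} is given by $\binom wty_l=\alpha_l$ for $l<u$ and $\binom wty_u=\alpha_u+u!\,Q(h)/t!$. It is positive, and for $u\le j<h$,
\[
\binom wt\bigl(F(j)-1\bigr)=\frac{u!}{t!}E_u(j)\left(Q(h)-\frac{j-u}{w-j-u}\,Q(j)\right)>0 .
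\]
The bound $A_3(n,d,w)\le P(n)$ now follows from \eqref{eq:slack}.
\end{proof}

\begin{theorem}\label{thm:perfect}
Let $t\ge3$ and $w=2h\ge2t-2$. For all large $n\equiv h\pmod{W^{t+3}}$, there is a perfect code whose codewords all have types in $J$. Its size is $P(n)$.
\end{theorem}
\begin{proof}
Let $a=t-u\le h$. For $0\le i\le a$, the number
\[
\lambda_i=\frac{(n-i)(n-i-1)\cdots(n-a+1)}{(h-i)(h-i-1)\cdots(h-a+1)}
\]
is an integer congruent to $1$ modulo $W^{t+2}$, since its denominator divides $W$. So an $S(a,h,n)$ exists. Turn each block into a word of type $h$. Two blocks share at most $a-1$ points and $2(a-1)<t$, so these words form a code $\C$.

This code is $(u-1)$-ready. A word of weight $t$ and type $u$ has a support of size $a$, which gives (a). Condition (b) concerns $a$-sets, each of which lies in one block. In (c) we have $|I|\le a$, and $\mu_\C(I,B,p)=\lambda_{|I|}\binom{h-|I|}p$. Lemma~\ref{lem:ready} now gives the perfect code, and \eqref{eq:slack} gives its size.
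\end{proof}

\begin{proof}[Proof of the rest of Theorem~\ref{main}]
The lower bound is Theorem~\ref{thm:perfect}, and part 1) then follows from Lemma~\ref{lem:signs}. For part 3), let $t=2u$. A code has at most $N_u=O(n^u)$ codewords of type at least $u$, and $U_u\le N_u$. Since $y_l>0$ for $l<u$, the right side of \eqref{eq:slack} is at least $-O(n^u)$.
\end{proof}

Finally, we show that the polynomial in part 1) cannot serve for all large lengths.

\begin{proposition}\label{prop:nec}
Let $t=2u+1$ and $w$ be as in part 1) of Theorem~\ref{main}. If $n\not\equiv h\pmod{d/2}$, then $A_3(n,d,w)\le P(n)-\Omega(n^{u+1})$.
\end{proposition}
\begin{proof}
Given a code, call its uncovered words of weight $t$ and its codewords of type outside $J$ \emph{defects}. Suppose that some $(u+1)$-set $Z$ lies in the support of no defect, and choose $A\subseteq Z$ with $|A|=u-1$.

The words of type $u$ with support $Z$ are covered, so exactly one codeword of type $h$ has $Z$ in its support. Every other codeword covering $(Z,A)$ has type $u-1$, and hence has $w-2u=d/2$ support points outside $Z$. Each of the words $(Z\cup\{x\},A)$, $x\notin Z$, is covered exactly once. Thus $n-u-1\equiv h-u-1\pmod{d/2}$, a contradiction.

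So there are $\Omega(n^{u+1})$ defects. By Lemma~\ref{lem:signs}, each contributes at least a positive constant to the right side of \eqref{eq:slack}.
\end{proof}

\section{Conclusion}\label{sec:con}
For even $w$, we have determined $A_3(n,2w-2t+2,w)$ on an arithmetic progression of lengths when $t=4$, and when $t$ is odd and $w$ is large. This does not settle the general problem. Our method gives no exact value for odd $w$, for even $t\ge6$, or for the other residue classes of $n$, and we have not tried to minimise the modulus. Theorem~\ref{thm:perfect} needs only $w\ge2t-2$. The hypothesis $w\ge w_0(t)$ could therefore be removed for odd $t\ge9$ by proving the inequalities of Lemma~\ref{lem:signs} in that range.

\end{document}
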